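\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ep}{\epsilon}
\begin{document}
\title{Instantons with any number of black hole pairs in $U(1)^N$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known smooth instantons for black hole production in a Melvin
background contain a single pair. I give closed-form analogues of the
C-metric and Ernst solutions with $n$ pairs of non-extreme charged black
holes, in a class of theories which includes Einstein-Maxwell theory and
the $U(1)\otimes U(1)$ dilaton theory. For every $n$ and arbitrary
positive charges, I show that all the conical singularities can be
removed when the background fields are weak enough. This gives smooth
instantons on the connected sum of $n$ copies of $S^2\times S^2$ with a
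point removed, and I obtain an exact formula for their action. For one
pair in the $U(1)\otimes U(1)$ theory, the regularity conditions are
solved explicitly at finite field strength.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Black hole pair creation is one of the few topology-changing processes
that can be studied with exact solutions. The Ernst solution
\cite{Ernst} describes two oppositely charged black holes pulled apart by
a magnetic field. When the black hole and acceleration temperatures
agree, its Euclidean section is smooth and has topology
$S^2\times S^2-\{pt\}$ \cite{GS}. Its action contains the
Bekenstein-Hawking entropy, which is evidence that this entropy counts
states \cite{GGS,HHR}.

Dowker {\it et al.} \cite{DGKT} added a dilaton, and Ross
\cite{Ross} constructed smooth instantons in the string-inspired theory
with a dilaton and two gauge fields. Their action was calculated in
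\cite{Ross2}. Emparan \cite{Emparan} went on to any number of gauge
fields, Wells \cite{Wells} proved uniqueness results, and Astorino
\cite{Astorino} included rotation. All of this work concerns one pair.

It is natural to ask whether one smooth instanton can contain several
pairs. Dowker and Thambyahpillai \cite{DT} constructed vacuum solutions
with many accelerating black holes. These need strings or struts, and
their temperatures do not match the acceleration temperature. Those
authors suggested that charged versions might give regular instantons,
and left their construction open. The strings can be removed by an
external gravitational field with adjustable multipoles \cite{AV}, at
the cost of changing the asymptotics. In a Melvin background, Bahamonde
\cite{Bahamonde} recently balanced three non-extreme black holes at a
common temperature, in a reflection-symmetric configuration with no
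acceleration horizon. Instantons with arbitrarily large Betti number are
now known with asymptotically flat ends, in vacuum \cite{LS} and in
Einstein-Maxwell theory \cite{BG}, but these do not approach a Melvin
universe. I know of no smooth Melvin instanton with more than one pair.

I will work with the action
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\Big[{\cal R}-\sum_{A=1}^N w_A\Big(\tfrac12
(\partial\sigma_A)^2+e^{-\sigma_A}F_A^2\Big)\Big],\qquad
\sum_Aw_A\sigma_A=0,
\end{equation}
where the weights $w_A$ are positive and sum to one. The case $N=1$ is
Einstein-Maxwell theory, and equal weights give the theories of
\cite{Emparan}. The theory of \cite{Ross}, with its electric field
dualized, has $N=2$, $w_A=1/2$, $\sigma_{1,2}=\pm2\phi$,
$F_1=\sqrt2\,G$ and $F_2=\sqrt2\,\tilde F$.

The main result is the following. Choose any $n\ge1$, any magnetic
charges $q_{Ai}>0$ ($i=1,\dots,n$), and constants $B_A$ such that
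\begin{equation}\label{newton}
\ell_i=\frac{{\cal M}_i}{{\cal F}_i},\qquad
{\cal M}_i=\sum_Aw_Aq_{Ai},\qquad {\cal F}_i=\sum_Aw_Aq_{Ai}B_A>0.
\end{equation}
Label the holes so that $\ell_1\le\dots\le\ell_n$, breaking ties in any
way. {\it For all sufficiently small $\ep>0$, the theory (\ref{action})
has a smooth Riemannian solution of finite action on
$\#_n(S^2\times S^2)-\{pt\}$. It approaches the Melvin solution with
fields $\ep B_A$, and has $n$ non-extreme black hole horizons carrying
the charges $q_{Ai}$, in this order along the axis.} Here
$\ep/\ell_i$ is the Newtonian acceleration of the $i$th hole. In
Einstein-Maxwell theory these accelerations all coincide, so the result
cannot be obtained by placing single pairs far apart. It depends on a
balance of forces at second order in $\ep$.

Section \ref{CM} gives the multiple C-metrics and their cone angles. In
section \ref{ES} I add the background fields and remove the
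singularities on the axis. In section \ref{inst} I remove those at the
horizons and calculate the action. Section \ref{concl} states what
remains open.

\section{Multiple C-Metric Solutions}
\label{CM}

I use Euclidean time $\tau=it$ from the start, and take
\begin{gather}
ds^2=e^{2U}d\varphi^2+e^{-2U}\big[\rho^2d\tau^2+e^{2\Gamma}
(d\rho^2+dz^2)\big],\qquad F_A=d\psi_A\wedge d\varphi,\label{metric}\\
U=\sum_Aw_A\log X_A,\qquad \Gamma=\sum_Aw_A\gamma_A,\qquad
e^{\sigma_A}=X_A^2e^{-2U},\nonumber
\end{gather}
with all functions depending on $\rho$ and $z$. Reduction on $\varphi$
gives three-dimensional gravity coupled to a sigma model with Lagrangian
$2\sum_Aw_AX_A^{-2}[(\nabla X_A)^2+(\nabla\psi_A)^2]$. The field
equations are therefore satisfied if each triple $(X,\psi,\gamma)$ obeys
the Einstein-Maxwell equations
\begin{gather}
\partial_\rho(\rho\,G_\rho G^{-1})+\partial_z(\rho\,G_zG^{-1})=0,\qquad
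G=\frac1X\begin{pmatrix}1&\psi\\ \psi&X^2+\psi^2\end{pmatrix},
\label{sigma}\\
\partial\gamma=\frac{i\rho}{2}\tr(\partial G\,G^{-1})^2,\qquad
\partial\equiv\partial_z-i\partial_\rho.\label{gameq}
\end{gather}
This splitting was exploited in \cite{Emparan,Wells,ET}. I consider one
triple at a time and drop the index $A$.

Choose $b_1<\dots<b_n$ and $r_1,\dots,r_n>0$. The equation
\begin{equation}\label{roots}
k=\sum_i\frac{r_i}{k-b_i}
\end{equation}
has $n+1$ roots $e_l$, with $\sum e_l=\sum b_i$ and
$e_0<b_1<e_1<\dots<b_n<e_n$. I also call these $2n+1$ points
$z_0<\dots<z_{2n}$. They will be the same for all $A$. Next choose
$f,g\in\mathbb R^n$, which may depend on $A$, subject to
\begin{equation}\label{res}
r_i=g_i^2+(|f|^2-b_i)f_i^2+\sum_{j\ne i}
\frac{(f_ig_j-f_jg_i)^2}{b_i-b_j}.
\end{equation}
With $b=\diag(b_i)$, form the symmetric matrix
\begin{equation}
H=\begin{pmatrix}|f|^2&g^T\\ g&b-ff^T\end{pmatrix},
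\end{equation}
whose rows and columns are labeled $0,\dots,n$. A subscript $\flat$ will
denote the lower right $n\times n$ block of such a matrix, and $0\flat$
the upper right row. Define
\begin{equation}
R(x)=\sqrt{\rho^2+(x-z)^2},\quad \mu(x)=R(x)+x-z,\quad
\bar\mu(x)=R(x)-x+z,
\end{equation}
so that $\mu\bar\mu=\rho^2$. Write $\mu_l=\mu(e_l)$, $\nu_i=\mu(b_i)$ and
$\lambda_j=\mu(z_j)$, and similarly with bars. Applying these functions
to matrices, set
\begin{equation}\label{W}
W=\mu(b)+\bar\mu(H)_\flat=R(b)+R(H)_\flat+ff^T,\qquad
\bar W=\bar\mu(b)+\mu(H)_\flat=W-2ff^T.
\end{equation}
Both are positive definite for $\rho>0$. The multiple C-metric is
\begin{gather}
X=\Big(\frac{\prod\mu_l}{\prod\nu_i}\Big)^{1/2}
\frac{\det W}{\det\bar W},\qquad
\psi=\sqrt2\,\mu(H)_{0\flat}\bar W^{-1}f,\label{sol}\\
e^{\gamma}=\Big(\frac{\det W}{\prod\nu_i}\Big)^2
\prod_{0\le j<l\le2n}Z_{jl}^{(-1)^{j+l}}\prod_{j=0}^{2n}Z_{jj}^{-1/2},
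\qquad Z_{jl}=1+\frac{\rho^2}{\lambda_j\lambda_l}.\label{gam}
\end{gather}
For $f=0$ it reduces to the vacuum solutions of \cite{DT}.

I verify these formulas with the linear system of Belinskii and Zakharov
\cite{BZ}, by factorizing a monodromy matrix as in \cite{BM}. The
relation between conformal factors and determinants is also well known
\cite{BZ,KN}, as are determinant formulas for static arrays of charged
holes \cite{BMA}. The advantage of (\ref{sol}) and (\ref{gam}) is that
they are manifestly regular off the axis for every $n$.

Let $c_i=(f_i,g_i)^T$ and
\begin{equation}
M(k)=\diag(1,|f|^2-k)+\sum_i\frac{c_ic_i^T}{k-b_i}.
\end{equation}
Condition (\ref{res}) says that $\det M=-k+\sum r_i/(k-b_i)$, so
$M(e_l)$ has a null vector $v_l$. Put
\begin{equation}\label{O}
O_{0l}=(v_l)_2,\qquad O_{il}=\frac{c_i\cdot v_l}{e_l-b_i}.
\end{equation}
The first component of $M(e_l)v_l=0$ gives $(v_l)_1=-\sum_if_iO_{il}$.
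Together with the second component, this shows that the $l$th column of
$O$ is an eigenvector of $H$ with eigenvalue $e_l$. I normalize the $v_l$
so that $O$ is orthogonal.

Now set $k=z+(\lambda^2-\rho^2)/2\lambda$. This equals $x$ at
$\lambda=\mu(x)$ and is invariant under
$\lambda\to\lambda'=-\rho^2/\lambda$. Define
\begin{equation}
Q(\lambda)=\diag(1,-\lambda/2)+y_0\,(0,1)+\sum_i
\frac{y_ic_i^T}{\lambda-\nu_i},
\end{equation}
where the columns $y_0,\dots,y_n$ are fixed by $Q(\mu_l)v_l=0$. These
conditions read $\sum_{i=0}^ny_iC_{il}=(-(v_l)_1,\mu_l(v_l)_2/2)^T$, with
\begin{equation}\label{C}
C_{0l}=O_{0l},\qquad C_{il}=\frac{c_i\cdot v_l}{\mu_l-\nu_i}
=\frac12O_{il}\Big(1+\frac{\rho^2}{\nu_i\mu_l}\Big).
\end{equation}
The matrix $CO^T$ is block triangular, with diagonal blocks $1$ and
$\frac12\mu(b)^{-1}W$. Thus $\det C=\pm2^{-n}\det W/\prod\nu_i\ne0$, and
the matrix $(y_1/\nu_1,\dots,y_n/\nu_n)$ has rows $2f^TW^{-1}$ and
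$\mu(H)_{0\flat}W^{-1}$. Counting zeros and poles gives
$\det Q=-\frac12\prod(\lambda-\mu_l)/\prod(\lambda-\nu_i)$. For $K=Q(0)$
we therefore have
\begin{equation}\label{K}
K_{11}=1-2f^TW^{-1}f=\frac{\det\bar W}{\det W},\quad
K_{21}=-\mu(H)_{0\flat}W^{-1}f,\quad
\det K=\frac{\prod\mu_l}{2\prod\nu_i}.
\end{equation}

At large $\lambda$, $\Psi=QM^{-1}=1+\Psi_1/\lambda+\cdots$. The residue
of $M^{-1}$ at $e_l$ is proportional to $v_lv_l^T$, and
$M^{-1}(b_i)c_i=0$. Hence $Q(\lambda)M^{-1}Q(\lambda')^T$ has no poles.
It tends to $K^T$ at infinity and to $K$ at zero, so $K$ is symmetric.
Since $\bar W^{-1}f=W^{-1}f/K_{11}$, the matrix $G$ built from
(\ref{sol}) is $DKD/\sqrt{2\det K}$, with $D=\diag(1,-\sqrt2)$.

The operators $L_1=\rho\partial_z+\lambda\partial_\rho$ and
$L_2=\rho\partial_\rho-\lambda\partial_z+2\lambda\partial_\lambda$
annihilate $k$, so they are tangent to the surfaces $\lambda=\lambda_j$.
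As $v_l$ and $c_i$ are constant, $L_aQ$ annihilates $v_l$ at $\mu_l$ and
has at $\nu_i$ at most a simple pole, with rows proportional to $c_i^T$.
Therefore $(L_aQ)Q^{-1}=(L_a\Psi)\Psi^{-1}$ is entire and bounded, and so
independent of $\lambda$. Evaluating it at zero and at infinity,
\begin{equation}\label{lax}
(L_1Q)Q^{-1}=\rho K_zK^{-1}=\partial_\rho\Psi_1,\qquad
(L_2Q)Q^{-1}=\rho K_\rho K^{-1}=-\partial_z\Psi_1.
\end{equation}
Cross-differentiation shows that $K$ satisfies the differential equation
in (\ref{sigma}). Its trace-free part is the equation for $G$.

To obtain $\gamma$, let $J=Q_\lambda Q^{-1}$. At $\lambda=i\rho$ we have
$L_2+iL_1=2i\rho\,\partial_\lambda$, so (\ref{lax}) gives
$J=\frac12\partial K\,K^{-1}$ there. Equation (\ref{gameq}) becomes
\begin{equation}\label{gamJ}
\partial\gamma=2i\rho\big[\tr J^2-\tfrac12(\tr J)^2\big]_{\lambda=i\rho},
\qquad \tr J=\sum_j\frac{(-1)^j}{\lambda-\lambda_j}.
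\end{equation}
We can write $Q^{-1}=\diag(1,0)+\sum_lv_ld_l/(\lambda-\mu_l)$, where the
$d_l$ are row vectors. The row $d_lQ/(\lambda-\mu_l)$, evaluated at
$\mu_{l'}$ and applied to $v_{l'}$, gives $\delta_{ll'}$. Its partial
fraction expansion then shows that $(C^{-1})_{l0}=-(d_l)_2/2$ and
$(C^{-1})_{li}=d_ly_i/(\nu_i-\mu_l)$. The numbers
$\pi_{il}=C_{il}(C^{-1})_{li}$ have unit row and column sums, and we find
\begin{equation}
\tr J^2=-\tr\big[Q_\lambda(Q^{-1})_\lambda\big]
=\sum_j\frac1{(\lambda-\lambda_j)^2}
-2\sum_{i\ge1,\,l}\frac{\pi_{il}}{(\lambda-\nu_i)(\lambda-\mu_l)}.
\end{equation}
From $\partial\mu=-2\mu/(\mu-i\rho)$ it follows that
$\partial\log Z_{jl}=-2i\rho/[(i\rho-\lambda_j)(i\rho-\lambda_l)]$, also
when $j=l$. Using (\ref{C}), we can thus write (\ref{gamJ}) as
\[
\partial\gamma=\partial\Big[2\log|\det C|-\sum_j\log Z_{jj}
+\tfrac12\sum_{j,l}(-1)^{j+l}\log Z_{jl}\Big],
\]
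which is solved by (\ref{gam}).

Consider next the boundary $\rho=0$. With $b_0=-\infty$ and
$b_{n+1}=\infty$, call $b_i<z<e_i$ horizon $i$ and $e_i<z<b_{i+1}$ axis
$i$. Horizon $0$ is the acceleration horizon, and axis $n$ extends to
infinity. Define the constants
\begin{gather}
P_i=\det(O_{jl})_{j,l>i},\qquad
T_i=\det(O_{jl})_{1\le j\le i,\ 0\le l<i},\nonumber\\
\Pi_p=\prod_{0\le j\le p<l\le 2n}(z_l-z_j)^{(-1)^{j+l}},
\end{gather}
where empty determinants and products equal one. By (\ref{W}), $W$
remains positive definite at $\rho=0$, because $b$ and $H$ have no common
eigenvalue. For $b_i<z\le b_{i+1}$, a null vector of $\bar W$ would have
non-zero components only for $j>i$ and would be orthogonal to the columns
$l>i$ of $O$. So $\bar W$ also remains positive definite if all
$P_i\ne0$, which I assume. Then $X$ is finite and positive on the
horizons, and vanishes linearly in $\rho$ on the axes.

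On a horizon $W$ is a sum of $n$ matrices of rank one, and on an axis the
same is true of $\bar W$. Hence
\begin{equation}\label{dets}
\det W=T_i^2\prod_{l<i}\bar\mu_l\prod_{j>i}\nu_j\ \ (\text{horizon }i),
\qquad
\det\bar W=P_i^2\prod_{j\le i}\bar\nu_j\prod_{l>i}\mu_l\ \ (\text{axis }i).
\end{equation}
As $\rho\to0$, $Z_{jl}$ tends to $1$ if both points lie above $z$, and to
$(z_l-z_j)/(z_l-z)$ if $z_j<z<z_l$. If both lie below $z$, it behaves as
$\bar\lambda_j\bar\lambda_l/\rho^2$. When these limits are inserted in
(\ref{sol}) and (\ref{gam}), the dependence on $\rho$ and $z$ cancels:
\begin{equation}\label{angles}
e^\gamma\to e^{h_i}\equiv T_i^4\,\Pi_{2i-1}\ \ (\text{horizon }i),\qquad
\frac{\rho\,e^\gamma}{X^2}\to P_i^4\,\Pi_{2i}\ \ (\text{axis }i).
\end{equation}
The rows $j>i$ of the equation $\bar Wx=f$ likewise show that $\psi$ is
constant on axis $i$. With ${\sf R}=\{i+1,\dots,n\}$,
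\begin{equation}\label{omega}
\psi=\sqrt2\,\omega_i,\qquad
\omega_i=O_{0\sf R}(O_{\sf RR})^{-1}f_{\sf R}.
\end{equation}

The only possible singularities are conical. To see this at a point $z_p$
where a horizon meets an axis, rename $\lambda_p,\bar\lambda_p$ as
$\xi^2,\eta^2$, ordered so that $\xi=0$ on the axis. Then
$\rho=\xi\eta$ and
$d\rho^2+dz^2=(\xi^2+\eta^2)(d\xi^2+d\eta^2)$. Every $R(z_j)$ is analytic
in $(\xi^2,\eta^2)$, and hence so are $W$, $\bar W$ and $\psi$. Each
$\lambda_j$ and each $Z_{jl}$ is a product of integer powers of $\xi^2$
and $\eta^2$ with a positive analytic function, except for
$Z_{pp}=(\xi^2+\eta^2)/\lambda_p$. The total powers are fixed by the
limits just found, so $X/\xi$ and $(\xi^2+\eta^2)e^{2\gamma}/X^2$ are
positive and analytic. The metric (\ref{metric}) thus takes the form
\begin{equation}\label{corner}
ds^2=E_0(d\xi^2+d\eta^2)+E_1\xi^2d\varphi^2+E_2\eta^2d\tau^2,
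\end{equation}
where the $E$'s are positive analytic functions of $(\xi^2,\eta^2)$. The
scalars are analytic too, and $\psi-\sqrt2\omega_i$ is divisible by
$\xi^2$. If both angles have period $2\pi$, all the fields are smooth on
$\mathbb R^4$ provided $E_1=E_0$ at $\xi=0$ and $E_2=E_0$ at $\eta=0$. At
the other points of $\rho=0$ the same argument applies with the variables
$(\rho^2,z)$.

Finally, let $R=R(0)\to\infty$ and put $\chi(x)=\log[\mu(x)/2R(x)]$. Up
to terms of order $R^{-2}$, uniformly in direction,
\begin{gather*}
\mu(x)/\mu(0)=1+x/R,\qquad \det\bar W/\det W=1-|f|^2/R,\\
\log Z_{jl}=-\tfrac12[\chi(z_j)+\chi(z_l)],\qquad
\log\frac{\det W}{\prod\nu_i}=-\sum_i\chi(b_i)+\tfrac12|f|^2\chi'(0).
\end{gather*}
Using $\sum e_l=\sum b_i$, and writing $z_*=2|f|^2$, we obtain
\begin{equation}\label{asym}
X^2=\mu(z_*)[1+O(R^{-2})],\quad
e^{2\gamma}=\frac{\mu(z_*)}{2R(z_*)}[1+O(R^{-2})],\quad
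\psi=O(X^2R^{-2}).
\end{equation}
The errors are convergent series in $1/R$ and may be differentiated. The
leading terms describe flat space in accelerated coordinates.

\section{Multiple Ernst Solutions}
\label{ES}

Background fields are introduced by applying a Harrison transformation
\cite{Harrison,Ross,Emparan} to each triple,
\begin{equation}\label{harrison}
\psi+iX\to\frac{\psi+iX}{1+\frac12B(\psi+iX)},\qquad\gamma\to\gamma.
\end{equation}
This is an isometry of the hyperbolic plane, so it preserves
(\ref{sigma}) and (\ref{gameq}). It divides $X$ by
$\Lambda=(1+B\psi/2)^2+B^2X^2/4$, and it preserves the form
(\ref{corner}) if $1+B\omega_i/\sqrt2>0$ for all $i$. By (\ref{asym}),
with $\xi^2=\mu(0)$ and $\eta^2=\bar\mu(0)$, the new metric approaches
\begin{equation}
ds^2=\Omega\,(d\xi^2+d\eta^2+\eta^2d\tau^2)+\frac{\xi^2d\varphi^2}{\Omega},
\qquad\Omega=\prod_A\big(1+\tfrac14B_A^2\xi^2\big)^{2w_A}.
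\end{equation}
This is the Melvin solution with fields $B_A$ and vanishing scalars on
its axis.

The outer axis is regular when $\varphi$ has period $2\pi$. The charge of
a horizon is then half the jump of the transformed $\psi$ across it. The
total charge ${\cal Q}_i$ of the holes beyond axis $i$ therefore obeys
\begin{equation}\label{charge}
\omega_i=\frac{\sqrt2\,{\cal Q}_i}{1-B{\cal Q}_i},
\end{equation}
and $\Lambda=(1-B{\cal Q}_i)^{-2}$ on that axis. The axis is regular when
$\rho e^{\Gamma-2U}\to1$. By (\ref{angles}), the exact conditions are
\begin{equation}\label{axis}
\sum_Aw_Aa_{Ai}=0,\qquad
e^{a_i}\equiv\frac{P_i^4\,\Pi_{2i}}{(1-B{\cal Q}_i)^4},\qquad
i=0,\dots,n-1.
\end{equation}

I now solve these for the data (\ref{newton}). It is convenient to
multiply all lengths by $\ep$, so that the charges are $\ep q_{Ai}$ and
the fields are $B_A$. Put $s_i=\ell_i/\sqrt2$, write $j\sim l$ when
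$s_j=s_l$, and set
\begin{equation}
b_i=s_i^2+\ep x_i,\qquad r_i=\ep^2\hat r_i,\qquad
f_i=\sqrt{\ep m_i},\qquad g_i=\beta_if_i,\qquad
\theta_i=\frac{\hat r_i}{2s_im_i}.
\end{equation}
The variables range over the open set where $\hat r_i,m_i>0$, and where
$x_j<x_l$ whenever $j<l$ and $j\sim l$. Only $m_i$, $\beta_i$ and
$\theta_i$ depend on $A$.

Equation (\ref{res}) becomes
\[
\frac{\ep\hat r_i}{m_i}=\beta_i^2-b_i+\ep\sum_jm_j
+\ep\sum_{j\ne i}m_j\frac{(\beta_i-\beta_j)^2}{b_i-b_j}.
\]
After division by $\ep$, this is an analytic equation for the unknowns
$(\beta_i-s_i)/\ep$, with Jacobian $\diag(2s_i)$ at $\ep=0$. Equation
(\ref{roots}) can be treated in the same way, with unknowns
$(e_i-b_i)/\ep^2$ and $e_0/\ep^2$. The implicit function theorem gives
\begin{gather}
\beta_i=s_i+\ep\Big(\frac{x_i}{2s_i}+\theta_i-\sum_j\frac{m_j}{s_i+s_j}
\Big)+O(\ep^2),\label{beta}\\
e_i-b_i=\ep^2\hat r_i/s_i^2+O(\ep^3),\qquad e_0=O(\ep^2).\label{length}
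\end{gather}
Here and below, the remainders are jointly analytic in $\ep$ and the
other variables once the explicit powers of $\ep$ are removed.

Write $v_l=u_l(-\alpha_l,1)^T$, so that $u_l=O_{0l}$ and
$\alpha_l=M_{12}(e_l)/M_{11}(e_l)$, and take $u_l>0$. For $l\ge1$ we have
$M_{12}-\beta_lM_{11}=-s_l+O(\ep)$ and $M_{11}=s_l/(2\ep\theta_l)+O(1)$
at $e_l$. Thus $\alpha_l=\beta_l-2\ep\theta_l+O(\ep^2)$, while
$\alpha_0=O(\ep)$. By (\ref{O}),
$O_{jl}=u_lf_j(\beta_j-\alpha_l)/(e_l-b_j)$. Normalizing the columns, we
find that the diagonal entries of $O$ are $1+O(\ep)$, and that for
distinct $j,l\ge1$
\begin{gather}
u_l=\frac{f_l}{s_l}[1+O(\ep)],\qquad
O_{j0}=-\frac{f_j}{s_j}[1+O(\ep)],\nonumber\\
O_{jl}=-\frac{f_jf_l}{s_l}\Big(\frac1{s_j+s_l}+\Theta_{jl}\Big)+O(\ep^2).
\label{Oexp}
\end{gather}
Here $\Theta_{jl}=(\theta_j+\theta_l)/(x_j-x_l)$ if $j\sim l$, and
$\Theta_{jl}=0$ otherwise.

In particular, $P_i=1+O(\ep)$ and
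$\omega_i=\ep\sum_{l>i}m_l/s_l+O(\ep^2)$, so the assumptions made above
on $P_i$ and $\omega_i$ hold. We can also solve (\ref{charge}), with
${\cal Q}_i=\ep\sum_{l>i}q_l$, for
\begin{equation}\label{m}
m_l=\ell_lq_l+O(\ep).
\end{equation}
From now on the charges have exactly their prescribed values, and the
free variables are $x$ and $\hat r$.

We need $a_i$ to second order, but at that order only its dependence on
$x$ matters. Let $\simeq$ denote equality up to $O(\ep^3)$ and up to
$\ep^2$ times a function of $\hat r$ alone. Let $\sum'$ denote a sum over
$1\le j\le i<l$, and put ${\sf L}=\{0,\dots,i\}$. Orthogonality gives
$P_i^2=\det(1-O_{\sf LR}^TO_{\sf LR})$, so
\begin{equation}\label{P}
\log P_i^2\simeq-\sum_{l>i}u_l^2-\ep^2{\sum}'\frac{m_jm_l}{s_l^2}
\Big(\Theta_{jl}^2+\frac{\Theta_{jl}}{s_l}\Big).
\end{equation}
To find $u_l^2$, recall that $\sum_jf_jO_{jl}=\alpha_lu_l$, so that
$f_j=\sum_{l=0}^nO_{jl}\alpha_lu_l$. Substituting this in (\ref{omega}),
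\[
\omega_i=\sum_{l>i}\alpha_lu_l^2
+O_{0\sf R}(O_{\sf RR})^{-1}O_{\sf RL}(\alpha u)_{\sf L}
\simeq\sum_{l>i}\alpha_lu_l^2+\ep^2{\sum}'\frac{m_jm_l\Theta_{jl}}{s_l^2}.
\]
On the other hand $\omega_{l-1}-\omega_l\simeq\sqrt2\,\ep q_l$ by
(\ref{charge}). Since $\Theta$ is antisymmetric, it follows that
$\alpha_lu_l^2\simeq\sqrt2\,\ep q_l-\ep^2\sum_{j\ne l}
m_jm_l\Theta_{jl}/s_l^2$. Dividing by $\alpha_l$ and summing,
\begin{equation}\label{u}
\sum_{l>i}u_l^2\simeq\sum_{l>i}\Big(\frac{2\ep q_l}{\ell_l}
-\frac{\ep^2m_lx_l}{2s_l^4}\Big)
-\ep^2{\sum}'\frac{m_jm_l\Theta_{jl}}{s_l^3}.
\end{equation}
The terms linear in $\Theta$ therefore cancel in (\ref{P}). Lastly,
\[
\Pi_{2i}=\prod_{l>i}\frac{e_l-e_0}{b_l-e_0}\prod_{1\le j\le i<l}
\Big[1+\frac{(e_j-b_j)(e_l-b_l)}{(e_l-b_j)(b_l-e_j)}\Big],
\]
so (\ref{length}) gives
\begin{equation}\label{Pi}
\log\Pi_{2i}\simeq4\ep^2{\sum_{j\sim l}}'
\frac{m_jm_l\theta_j\theta_l}{s_l^2(x_l-x_j)^2}.
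\end{equation}
Combining (\ref{P}), (\ref{u}) and (\ref{Pi}),
\begin{equation}\label{a}
a_i\simeq4\ep\sum_{l>i}q_l\Big(B-\frac1{\ell_l}\Big)
+\ep^2\sum_{l>i}\frac{m_lx_l}{s_l^4}
-2\ep^2{\sum_{j\sim l}}'
\frac{m_jm_l(\theta_j^2+\theta_l^2)}{s_l^2(x_l-x_j)^2}.
\end{equation}

The first term drops out of the weighted sum over $A$, by Newton's law
(\ref{newton}). The conditions (\ref{axis}) can then be divided by
$\ep^2$, and become
\begin{gather}
\sum_{l>i}\frac{\partial{\cal U}}{\partial x_l}+O(\ep)=0,\qquad
i=0,\dots,n-1,\label{balance}\\
{\cal U}=\sum_l\Big(\tfrac12{\sf a}_lx_l^2+{\sf b}_lx_l\Big)
+\sum_{j<l,\ j\sim l}\frac{{\sf c}_{jl}}{x_l-x_j}.\label{U}
\end{gather}
The coefficients ${\sf b}_l$ collect the terms suppressed by $\simeq$ and
depend only on $\hat r$. The others, evaluated at
$m_{Al}=\ell_lq_{Al}$, are
\[
{\sf a}_l=\sum_A\frac{w_Am_{Al}}{s_l^4}>0,\qquad
{\sf c}_{jl}=\frac2{s_l^2}\sum_Aw_Am_{Aj}m_{Al}
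(\theta_{Aj}^2+\theta_{Al}^2)>0.
\]
The allowed region for $x$ is convex. On it ${\cal U}$ has a positive
definite Hessian, and ${\cal U}\to+\infty$ at its boundary and at
infinity. So ${\cal U}$ has exactly one critical point, which is
non-degenerate, whatever the values of ${\sf b}_l$. By the implicit
function theorem, (\ref{balance}) has an analytic solution
$x(\ep,\hat r)$ near $\ep=0$ and any given positive $\hat r$. This solves
(\ref{axis}) exactly. In Lorentzian signature it describes $n$
accelerating pairs with no strings or struts.

\section{Instantons}
\label{inst}

Since $h_0=0$, the acceleration horizon is regular when $\tau$ has period
$2\pi$. The black hole horizons are then regular if $\Gamma$ vanishes on
them, that is, if
\begin{equation}\label{temp}
\sum_Aw_Ah_{Ai}=0,\qquad i=1,\dots,n.
\end{equation}
Expanding $T_i$ along its last row and using (\ref{Oexp}) gives
$T_i=\pm(f_i/s_i)[1+O(\ep)]$. In $\Pi_{2i-1}$, the factors involving
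$b_j$ and $e_j$ with $j\ne0,i$ cancel in pairs up to $1+O(\ep)$. This
leaves $(e_i-e_0)/(e_i-b_i)$, which is $s_i^4/(\ep^2\hat r_i)$ to leading
order. Hence $e^{h_i}=m_i^2/\hat r_i+O(\ep)$. On the solutions of the
previous section, (\ref{temp}) reads
\begin{equation}\label{rhat}
\log\hat r_i=2\sum_Aw_A\log(\ell_iq_{Ai})+O(\ep).
\end{equation}
The Jacobian with respect to $\hat r$ is invertible at $\ep=0$, so these
equations have a solution for all small $\ep$. All the conical
singularities have now been removed, and by (\ref{corner}) the metric,
scalars and field strengths are smooth everywhere.

Adding a point at infinity gives a closed manifold with a torus action.
Its orbit space is a polygon with $2n+2$ sides, on which
$\partial_\tau$ and $\partial_\varphi$ vanish alternately. This manifold
is $\#_n(S^2\times S^2)$ \cite{OR}. The totally geodesic section
$\tau=0,\pi$ consists of two copies of a half-space with $n$ balls
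removed, glued along the $n+1$ horizons. It is therefore $\mathbb R^3$
with $n$ handles, and provides time-symmetric initial data for $n$
wormholes whose mouths accelerate apart.

The mechanism is clearest in Einstein-Maxwell theory, where
$\ell_i=\ell=1/B$ and (\ref{rhat}) gives $\theta_i=q_i/\sqrt2$ at
$\ep=0$. In terms of $\hat x_l=x_l/\ell$, which measures position in the
original units, (\ref{U}) is proportional to
\begin{equation}
\sum_lq_l\hat x_l^2+\sum_{j<l}
\frac{q_jq_l(q_j^2+q_l^2)}{\hat x_l-\hat x_j}
\end{equation}
plus linear terms. The first sum represents the tidal force of the
accelerated frame, which pulls the holes apart. The second represents the
residual attraction between holes which are slightly non-extreme, because
they are at the acceleration temperature. Both forces are quadratic in
the field, so the coordinate spacings remain of the order of the charges
as the field is turned off.

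The action can be found for any smooth solution in the family, without
expanding in $\ep$. I normalize (\ref{action}) by $1/16\pi$ and include
the usual boundary term. For a static magnetic solution in which $\tau$
has period $2\pi$, the Euclidean action is \cite{HHR,Ross2}
\begin{equation}
I=-\frac14\Delta\Big({\cal A}+\oint{\cal N}\,{}^2{\cal K}\Big).
\end{equation}
Here ${\cal A}$ is the total area of the horizons, ${\cal N}$ is the
lapse, and ${}^2{\cal K}$ is the trace of the extrinsic curvature of a
large boundary within a static slice. The symbol $\Delta$ denotes
subtraction of a Melvin solution with matching boundary data. For
(\ref{metric}), ${\cal A}$ is $2\pi$ times the coordinate length of the
horizons. The integral is $2\pi\int\rho(k_0+\partial_n\Gamma)\,dl$, where
the curvature $k_0$, normal and length of the boundary curve refer to
$d\rho^2+dz^2$.

Let $\bar z=\sum_Aw_Az_{*A}$, and put the boundary at $R(\bar z)=R_c$.
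For the background take
\[
X_A^2=\mu(\bar z)\,e^{(z_{*A}-\bar z)/R_c},\qquad\psi_A=0,\qquad
e^{2\gamma_A}=\frac{\mu(\bar z)}{2R(\bar z)},
\]
and apply (\ref{harrison}). This is a regular Melvin solution whose
parameters are shifted at order $1/R_c$, as in \cite{Ross2}. By
(\ref{asym}) the boundary data agree to relative order $R_c^{-3/2}$,
which suffices because the separate terms in the action are $O(R_c)$. The
two functions $\Gamma$ differ by $O(R^{-2})$, so the boundary integrals
cancel in the limit. The total horizon length is $R_c$ in the background,
and $R_c-\bar z+\sum e_l-\sum b_i=R_c-\bar z$ in the instanton. Therefore
\begin{equation}\label{I}
I=\frac\pi2\,\bar z=\pi\sum_Aw_A|f_A|^2.
\end{equation}
This is finite and positive, which completes the derivation of the result
stated in section \ref{intro}. By (\ref{m}), the action in the original
units is $\sum_i\pi{\cal M}_i^2/(\ep{\cal F}_i)+O(1)$, the sum of the
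Schwinger exponents of the pairs.

In Einstein-Maxwell theory the next term is easily found. Take
$B=1/\sqrt2$, so that $s_l=1$, and put $q=\sum q_l$, $t=\ep Bq$ and
$r=\sum r_l=2\ep^2\sum q_l^2+O(\ep^3)$. On the acceleration horizon
(\ref{K}) reduces to $K=M(z)$. At $z=e_0$, (\ref{dets}) and (\ref{omega})
then give $M_{11}=P_0^2\Pi_0$ and $M_{21}=-\omega_0M_{11}$. The
conditions $a_0=0$ and $\omega_0=2t/(1-t)$ become, up to $O(\ep^3)$,
\[
\sum_lf_l^2/b_l=2t-t^2-r/2,\qquad\sum_lf_l^2\beta_l/b_l=2t-2t^2.
\]
By (\ref{beta}), twice the second sum minus the first is
$|f|^2-|f|^4+r$ to this order. Thus $|f|^2=2t+t^2-r/2+O(\ep^3)$. In terms
of the physical field $\hat B=\ep B$,
\begin{equation}\label{IEM}
I=\frac{\pi q}{\hat B}+\frac{\pi q^2}{2}-\sum_l\pi q_l^2+O(\hat B).
\end{equation}
At fixed total charge, the action depends on how the charge is divided
only through the total Bekenstein-Hawking entropy, to this order. This
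extends the one-pair result of \cite{GGS}.

Finally, consider one pair in the $U(1)\otimes U(1)$ theory, for which
the regularity conditions were left in implicit form in
\cite{Ross,Ross2}. Here no expansion is needed. Let the charges be
$q_A>0$, with $B_Aq_A<1$, and put
\[
\tilde q_A=\frac{q_A}{1-B_Aq_A},\qquad Y=(1-B_1q_1)^2(1-B_2q_2)^2,\qquad
\kappa=\frac{e_1-b_1}{e_1-e_0}.
\]
Let $\kappa_A$ be the value of $O_{10}^2$ for the $A$th field. The
equation $H_{11}=b_1-f^2$ gives $f_A^2=(e_1-e_0)(\kappa_A-\kappa)$. The
conditions (\ref{temp}), (\ref{axis}) and (\ref{charge}) are
\[
\kappa_1\kappa_2=\kappa,\qquad(1-\kappa_1)(1-\kappa_2)=(1-\kappa)Y,\qquad
\frac{f_A^2\kappa_A}{1-\kappa_A}=2\tilde q_A^2.
\]
The product and ratio of the last pair of equations, followed by the
middle equation, give
\begin{equation}
e_1-b_1=2\tilde q_1\tilde q_2,\qquad
\frac{\kappa_A}{1-\kappa_A}=\frac{1-Y}{Y}\,
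\frac{\tilde q_A}{\tilde q_1+\tilde q_2}.
\end{equation}
The family thus contains an instanton with these charges and fields
exactly when $Y<1$, and then it contains only one. Its action (\ref{I})
is
\begin{equation}\label{I2}
I=\pi\,\frac{[q_1+q_2-q_1q_2(B_1+B_2)]^2}{1-(1-B_1q_1)^2(1-B_2q_2)^2}.
\end{equation}
For equal charges and fields this is $4\pi q^2(1-Bq)^2/[1-(1-Bq)^4]$, in
agreement with \cite{GGS}.

\section{Conclusions}
\label{concl}

The topology $S^2\times S^2-\{pt\}$ of the instantons in \cite{GS,Ross}
is the first of an infinite sequence. In each of the theories
(\ref{action}), every manifold $\#_n(S^2\times S^2)-\{pt\}$ carries
smooth solutions of finite action which approach a Melvin universe. All
$nN$ charges may be given arbitrary positive values when the background
is weak enough. These are regular charged solutions of the kind sought in
\cite{DT}, and they exist already in Einstein-Maxwell theory.

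The solutions (\ref{sol}) and (\ref{gam}), the conditions (\ref{axis})
and (\ref{temp}), and the action (\ref{I}) are exact. For $n\ge2$,
however, I have shown that the conditions can be satisfied only for
sufficiently weak fields, with a threshold that may depend on $n$ and the
charges. The full range of existence, and uniqueness, remain open. I have
also used the word instanton to mean a smooth Euclidean solution of
finite action with a time-symmetric section. As was noted for the neutral
solutions in \cite{DT}, such equilibria are likely to be unstable, so
there may be more than one negative mode. These modes must be counted
before $e^{-I}$ can be interpreted as a rate for producing $n$ pairs.

\end{document}
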